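\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\dem}{dem}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\first}{first}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Oblivious Reliable Spanners of Bounded Degree and Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $n$-point subset of $\R^d$, and every $n$-point metric space of doubling dimension $d$, has a random $(1+\epsilon)$-spanner $G$ of maximum degree $\epsilon^{-O(d)}\nu^{-1}\log^2(1/\nu)$ that withstands any set $F$ of vertex failures chosen without seeing $G$. Once an expected $\nu|F|$ further points are given up, $G-F$ is a $(1+\epsilon)$-spanner of all the others. For fixed $d$ and $\epsilon$, a second construction has $O(n/\nu)$ edges, which is optimal. It extends, with stretch $2+\epsilon$, to planar and minor-free metrics.

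Such graphs are known as oblivious $\nu$-reliable spanners. For constant parameters, the sparsest earlier ones have $n(\log\log n)^{2+o(1)}$ edges in the Euclidean plane (Buchin, Har-Peled and Ol\'ah, ESA 2020) and $n\log^{O(1)}n$ edges for planar graphs (Filtser and Le, STOC 2022).
\end{abstract}

\section{Introduction}

Let $(P,\dist)$ be a metric space with $n$ points, and let $G$ be a graph on $P$ in which an edge $pq$ has length $\dist(p,q)$. We call $G$ a \emph{$t$-spanner} of $X\subseteq P$ if its shortest-path distances satisfy
\[
   \dist_G(p,q)\le t\cdot\dist(p,q)\qquad\text{for all } p,q\in X .
\]
For fixed $d$ and $\epsilon>0$, point sets in $\R^d$ have $(1+\epsilon)$-spanners of bounded degree, and hence of linear size \cite{ns}. The same holds in spaces of \emph{doubling dimension} $d$, in which each ball can be covered by $2^d$ balls of half its radius. Subsets of $\R^d$ have doubling dimension $O(d)$.

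Bose, Dujmovi\'c, Morin and Smid \cite{bdms} asked for spanners that tolerate any number of vertex failures. Whatever set $F$ fails, $G-F$ should remain a $t$-spanner of $P\setminus F^+$ for some $F^+\supseteq F$ that is not much larger than $F$. If $|F^+\setminus F|\le\nu|F|$ can always be achieved, then $G$ is \emph{$\nu$-reliable}. Reliable spanners of near-linear size in $\R^d$ were found by Buchin, Har-Peled and Ol\'ah \cite{bho1} and by Bose, Carmi, Dujmovi\'c and Morin \cite{bcdm}. Linear size is impossible, since $\Omega(n\log n)$ edges are needed even on a line \cite{bdms}.

That lower bound uses an adversary who inspects $G$. Buchin et al.\ \cite{bho2} therefore introduced the following model. A random graph $G$ is an \emph{oblivious $\nu$-reliable $t$-spanner} if, for each fixed $F\subseteq P$, there is a random set $F^+\supseteq F$ such that $G-F$ is a $t$-spanner of $P\setminus F^+$ and
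\[
   \E|F^+\setminus F|\le\nu|F| .
\]
Bounds on size and degree are required to hold for every outcome of $G$.

In this model Buchin et al.\ obtained $O(n\nu^{-1}\log(1/\nu))$ edges on the line. In dimension two and higher, with constant parameters, their $(1+\epsilon)$-spanners have $O(n(\log\log n)^2\log\log\log n)$ edges. Filtser and Le \cite{fl} reached essentially the same bound in doubling spaces. Improving on Har-Peled, Mendel and Ol\'ah \cite{hmo}, they also obtained stretch $2$ with $O(n\log^3 n)$ edges for trees, and stretch $2+\epsilon$ with $O(n\log^5 n)$ edges for planar and minor-free graphs. Later work treats the total weight \cite{fgn} and general metrics \cite{es}. These results leave open whether linear size is attainable in any of these settings other than the line. We show that it is attainable in doubling spaces even with bounded degree. Throughout, $d\ge1$ and $0<\epsilon,\nu\le1/2$.

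\begin{thm}\label{thm:degree}
Every $n$-point metric space of doubling dimension $d$ has an oblivious $\nu$-reliable $(1+\epsilon)$-spanner of maximum degree $\epsilon^{-O(d)}\nu^{-1}\log^2(1/\nu)$. Its spanner paths in $G-F$ can be chosen to have $O(\log n)$ edges.
\end{thm}

We know of no earlier construction of bounded degree, even on the line. When only the number of edges matters, we determine the dependence on $\nu$ as well.

\begin{thm}\label{thm:size}
\begin{enumerate}
\item[(a)] Every $n$-point metric space of doubling dimension $d$ has an oblivious $\nu$-reliable $(1+\epsilon)$-spanner with $\epsilon^{-O(d)}n/\nu$ edges.
\item[(b)] Every set of $n$ vertices of a connected edge-weighted $K_h$-minor-free graph, with the shortest-path metric, has an oblivious $\nu$-reliable $(2+\epsilon)$-spanner with $O_{h,\epsilon}(n/\nu)$ edges.
\item[(c)] If $\nu\le1/4$ and $n\ge1/\nu$, then every oblivious $\nu$-reliable spanner of any $n$-point metric space, of any finite stretch, has size at least $n/(16\nu)$.
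\end{enumerate}
\end{thm}

By (c), the degree in Theorem~\ref{thm:degree} is optimal up to a factor $O(\log^2(1/\nu))$ for fixed $d$ and $\epsilon$. The stretch in (b) cannot be improved either. On trees, stretch below $2$ requires $\Omega(n^2)$ edges \cite{fl}, and stretch exactly $2$ requires $\Omega(n\log n)$ edges \cite{bhore}.

Our starting point is the method that Bose et al.\ \cite{bcdm} developed for worst-case failures. They work directly in a hierarchical clustering of $P$, cut it recursively at balanced separators, and place an expander on each piece. A surviving point then \emph{explodes} into larger and larger pieces along a path whose edge lengths are bounded by a geometric series. Following Willard \cite{willard}, they let the guarantee for a piece depend on its rank. This control over edge lengths is what the constructions of \cite{bho2,fl} lack in doubling spaces. Those reduce the problem to the line and pay for the many edges of a one-dimensional path.

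In \cite{bcdm} every point takes part in an expander at every rank, so the size is inherently superlinear. We put each expander on small random samples, which we call \emph{hubs}. Their sizes grow with the rank, so that both the costs and the expected losses form convergent series. Two further ideas keep the degree bounded. A path changes rank only while it advances through the clustering, so that exploding never costs several edges of the same scale. And the hubs are drawn, by dependent rounding, from pools that leave out the few overloaded points.

Several other ingredients have precedents. Random representatives for clusters appear in \cite{hmo}, and Filtser, Gitlitz and Neiman \cite{fgn} share them along heavy paths, using samples whose size grows with $n$. Shortcutting a tree at separators is a classical technique \cite{chazelle,se}.

Section~\ref{sec:background} collects the tools. Section~\ref{sec:construction} proves Theorem~\ref{thm:degree}, and Section~\ref{sec:size} proves Theorem~\ref{thm:size}.

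\section{Background}\label{sec:background}

\subsection{Expanders}

We need the following standard fact, with a bound on the maximum degree.

\begin{lem}\label{lem:expander}
Let $0<\eta\le1/2$ and $|B|\in\{|A|,2|A|\}$. There is a bipartite graph between $A$ and $B$, of maximum degree $O(\eta^{-1}\log(1/\eta))$, that has an edge between any $X\subseteq A$ and $Y\subseteq B$ with $|X|\ge\eta|A|$ and $|Y|\ge\eta|B|$.
\end{lem}

\begin{proof}
Suppose $|A|=|B|=m$, and let $k=\lceil\eta m\rceil$. A random perfect matching has no edge between two given $k$-sets with probability at most $(1-k/m)^k\le e^{-\eta k}$. There are at most $(e/\eta)^{2k}$ pairs of $k$-sets. Hence the union of more than $2\eta^{-1}\ln(e/\eta)$ independent matchings works with positive probability. If $|B|=2|A|$, join $A$ in this way to each half of $B$. One of the halves contains at least $\eta|A|$ elements of $Y$.
\end{proof}

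If $A$ and $B$ share a point, an edge from that point to itself is read as a step of length zero.

\subsection{Hierarchies and Separators}

A \emph{hierarchy} is a rooted tree $T$ with leaf set $P$ in which every internal node has at least two children. For a node $u$, we write $T_u$ for the set of its descendants (including $u$), $P_u$ for the leaves among them, and $|u|=|P_u|$. Note that $T_u$ has fewer than $2|u|$ nodes.

Given $F\subseteq P$, the \emph{density} of $u$ is $\phi(u)=|F\cap P_u|/|u|$. For $0<\lambda<1$, let $D_\lambda$ be the union of the sets $P_u$ with $\phi(u)>\lambda$. This set contains $F$.

\begin{lem}\label{lem:dense}
$|D_\lambda\setminus F|\le|F|(1-\lambda)/\lambda$ and $\sum_u\phi(u)^2\le4|F|$.
\end{lem}

\begin{proof}
The highest nodes of density above $\lambda$ have disjoint leaf sets, so $|D_\lambda|\le|F|/\lambda$. This gives the first bound. It also shows that at most $2|F|/\lambda$ nodes have density above $\lambda$. Therefore $\sum_u\phi(u)^2\le\int_0^1 2\lambda\cdot(2|F|/\lambda)\,d\lambda=4|F|$.
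\end{proof}

A set $U$ of nodes is \emph{closed} if it contains the lowest common ancestor of any two of its members. A nonempty closed set forms a tree $T[U]$, in which the parent of a node is its nearest proper ancestor in $U$. No node has more children in $T[U]$ than in $T$. For $x,y\in U$, the path from $x$ to $y$ in $T[U]$ consists of the nodes of $U$ on the path from $x$ to $y$ in $T$.

\begin{lem}\label{lem:separator}
For every closed set $U$ and integer $K\ge2$, there is a closed set $U'\subseteq U$ such that each component of $T[U]-U'$ has fewer than $K$ nodes, and $|U'\cap T_w|\le(2/K)|U\cap T_w|$ for every node $w$ of $T$.
\end{lem}

\begin{proof}
Traverse $T[U]$ from the bottom up. The \emph{group} of a node consists of the node and the descendants it reaches through unselected nodes only. Select the node if its group has at least $K$ members. The components of unselected nodes then have fewer than $K$ nodes. The groups of selected nodes are disjoint, so $T_w$ contains at most $|U\cap T_w|/K$ selected nodes.

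Let $U'$ consist of the selected nodes and their pairwise lowest common ancestors. This set is closed. Its members in $T_w$ arise from selected nodes in $T_w$, and $m$ nodes have fewer than $m$ additional lowest common ancestors.
\end{proof}

\subsection{Covers}

We use two covering theorems. The first is the ultrametric cover theorem of Filtser and Le.

\begin{thm}[\cite{fl}]\label{thm:fl}
Let $P$ have doubling dimension $d$ and let $0<\epsilon\le1/8$. There are $\epsilon^{-O(d)}$ hierarchies on $P$, with at most $\epsilon^{-O(d)}$ children per node and with labels $\Gamma(u)\ge\diam(P_u)$, such that $\Gamma(v)\le\epsilon\Gamma(u)$ whenever $v$ is a child of $u$. Moreover, any distinct $p,q\in P$ satisfy $\Gamma(\lca(p,q))\le(1+\epsilon)\dist(p,q)$ in at least one of the hierarchies.
\end{thm}

A walk $p,x_1,\ldots,x_m,q$ is \emph{guided} by $T$ if there are distinct interior nodes $u_1,\ldots,u_m$ of the path from $p$ to $q$ in $T$, occurring in this order, with $x_i\in P_{u_i}$. We allow $m=0$, and consecutive points may coincide.

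\begin{lem}\label{lem:guided}
Let $P$ have doubling dimension $d$. There are $\epsilon^{-O(d)}$ hierarchies on $P$, with at most $\epsilon^{-O(d)}$ children per node, such that for any distinct $p,q\in P$ one of them has the following property: every walk from $p$ to $q$ that it guides has length at most $(1+\epsilon)\dist(p,q)$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:fl} with $\epsilon'=\epsilon/8$, and number the children of each node. For each hierarchy and each pair of indices $a<b$, make a modified copy. At every node with at least $\max\{3,b\}$ children, the copy places children $a$ and $b$ under a new node, which gets the label of its parent.

For given $p$ and $q$, some copy has a node $w=\lca(p,q)$ with exactly two children $A$ and $B$, where $\Gamma(w)\le(1+\epsilon')\dist(p,q)$ and $\Gamma(A),\Gamma(B)\le\epsilon'\Gamma(w)$. A guided walk crosses between $P_A$ and $P_B$ exactly once, at a cost of at most $\Gamma(w)$. At most one other step involves a point chosen for $w$, and this step costs at most $\epsilon'\Gamma(w)$.

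Each remaining step joins the points chosen for two nested nodes below $w$. We charge it to the label of the higher one, so that no node is charged twice. The labels on a downward path from $A$ or from $B$ sum to at most $2\epsilon'\Gamma(w)/(1-\epsilon')$. The total length is therefore at most $(1+6\epsilon')\Gamma(w)\le(1+8\epsilon')\dist(p,q)$.
\end{proof}

The second theorem is due to Chang, Conroy, Le, Milenkovi\'c, Solomon and Than.

\begin{thm}[\cite{cclmst}]\label{thm:treecover}
For every connected edge-weighted $K_h$-minor-free graph there are $O_{h,\epsilon}(1)$ edge-weighted trees, each containing all vertices of the graph, such that no tree shortens any distance and every distance is preserved within a factor $1+\epsilon$ by some tree.
\end{thm}

\subsection{Dependent Rounding}

\begin{thm}[Gandhi, Khuller, Parthasarathy and Srinivasan \cite{gkps}]\label{thm:rounding}
Given values $x_e\in[0,1]$ on the edges of a bipartite graph, there are random variables $X_e\in\{0,1\}$ with $\E X_e=x_e$ such that the following hold at every vertex $v$.
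\begin{enumerate}
\item $\sum_{e\ni v}X_e$ always equals the floor or the ceiling of $\sum_{e\ni v}x_e$.
\item For every set $S$ of edges at $v$ and each $b\in\{0,1\}$,
$\Pr\{X_e=b\text{ for all }e\in S\}\le\prod_{e\in S}\Pr\{X_e=b\}$.
\end{enumerate}
\end{thm}

\section{The Construction}\label{sec:construction}

Fix a hierarchy $T$ with at most $\delta\ge2$ children per node. We build a random graph $G_T$ of small degree in which, after any failure, all but a few surviving points are joined by walks guided by $T$. The points of $F$ are \emph{faulty}, the others \emph{survive}, and those we place in $F^+$ are \emph{abandoned}. There are three steps.

\begin{enumerate}
\item We choose nested separators $V_0\supseteq V_1\supseteq\cdots$ of $T$, and give each node of $V_j$ a hub of rank $j$. Any two leaves are connected by a route through the hubs, and hubs of low rank occur only near the ends of a route.
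\item We fill each hub with a random sample of the points below its node. A hub is then unlikely to be short of survivors, and no point belongs to many hubs.
\item We join neighbouring hubs by expanders. If a hub of rank $j$ is short of survivors, we abandon the points that may depend on it. Their number is exponential in $j$, while the probability of this event is doubly exponentially small.
\end{enumerate}

For a large absolute constant $C$, set
\[
  \Lambda=3(\delta+1),\qquad f=2\lceil C\nu^{-1}\ln(\Lambda/\nu)\rceil,\qquad f_j=2^jf .
\]

\subsection{Routing Through the Separators}

Obtain $V_0$ by applying Lemma~\ref{lem:separator} to the set of all nodes with $K=32f$. Obtain $V_{j+1}$ by applying it to $V_j$ with $K=8$. For every node $w$,
\begin{equation}\label{eq:sparse}
   |V_j\cap T_w|\le 4^{-j}\,\frac{|w|}{8f}.
\end{equation}
In particular, $V_0$ contains no leaf, and $V_j$ is empty for $j>\log_4 n$.

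A \emph{hub} is a pair $(u,j)$ with $u\in V_j$, and $j$ is its \emph{rank}. Hubs $(u,j)$ and $(v,j')$ are \emph{linked} if $j'\in\{j,j+1\}$ and $uv$ is an edge of $T[V_j]$. We regard this relation as symmetric. A hub is linked to at most $\delta+1$ hubs of each of three ranks, and so to at most $\Lambda$ hubs. Note that a link never joins two hubs at the same node.

The components of $T-V_0$ are called \emph{cells}. A cell is adjacent to at most two nodes of $V_0$. One may be the parent of its top node. At most one other has its parent in the cell, since the lowest common ancestor of two such nodes would lie in the cell. A leaf is \emph{attached} to the hub $(u,0)$ if its cell is adjacent to $u$. Thus a leaf is attached to at most two hubs, and a hub has at most $32f\Lambda$ attached leaves.

\begin{clm}\label{clm:route}
For any $u,v\in V_0$ there is a sequence of $O(\log n)$ hubs from $(u,0)$ to $(v,0)$, with consecutive hubs linked, such that:
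\begin{enumerate}
\item[(PR1)] their nodes are distinct and occur in order along the path from $u$ to $v$ in $T$;
\item[(PR2)] each hub of rank $j$ in the sequence is within $8j+7$ links of $(u,0)$ or of $(v,0)$.
\end{enumerate}
\end{clm}

\begin{proof}
If $u=v$, one hub suffices. Otherwise put tokens on $(u,0)$ and $(v,0)$ and repeat the following step, which keeps their ranks within one of each other.

Take a token of minimum rank, say at $(x,j)$, and let the other token be at node $y$. Both $x$ and $y$ are in $V_j$. If they are adjacent in $T[V_j]$, then the two hubs are linked and we stop. If not, let $x'\ne y$ be the next node on the path from $x$ to $y$ in $T[V_j]$. Move the token to $(x',j+1)$ if $x'\in V_{j+1}$, and to $(x',j)$ otherwise.

The two trails together form the sequence, and (PR1) holds by construction. The moves of one token from rank $j$ to rank $j$ end at distinct nodes of a single component of $T[V_j]-V_{j+1}$, so there are at most seven of them. A token therefore reaches any of its hubs of rank $j$ within $8j+7$ moves. This proves (PR2) and the bound on the length.
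\end{proof}

\subsection{Filling the Hubs}

The hub $(u,j)$ will receive a set $R_{u,j}\subseteq P_u$ of $f_j$ points. The \emph{demand} of a node is $\dem(u)=\sum_{j:\,u\in V_j}f_j$. By \eqref{eq:sparse},
\begin{equation}\label{eq:demand}
   \sum_{v\in T_w}\dem(v)\le\sum_{j\ge0}2^jf\cdot4^{-j}\frac{|w|}{8f}=\frac{|w|}{4}.
\end{equation}

It is tempting to sample $R_{u,j}$ uniformly from $P_u$. However, if $T$ is a caterpillar, then its deepest points would belong to a number of hubs that grows with $\log n$. We show that such points are rare in every subtree. For $p\in P_u$, let
\[
   \load_u(p)=\sum_v\frac{\dem(v)}{|v|},
\]
where $v$ ranges over the path from $u$ down to $p$. The next claim is a discrete form of the John--Nirenberg inequality \cite{jn}.

\begin{clm}\label{clm:load}
For every node $u$ and integer $i\ge0$, at most $2^{-i}|u|$ points $p\in P_u$ have $\load_u(p)>i$.
\end{clm}

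\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Descend from $u$, adding up the terms $\dem(v)/|v|$, and stop on each branch at the first node where the sum exceeds $1/2$. By \eqref{eq:demand}, the average of $\load_u$ over $P_u$ is at most $1/4$. So the stopping nodes have at most $|u|/2$ leaves in total.

If $\load_u(p)>i\ge1$, then $p$ lies below a stopping node $v$, and $\load_v(p)>i-1/2>i-1$. By induction there are at most $2^{-(i-1)}|u|/2$ such points.
\end{proof}

Let $\ell=\lceil\log_2(2/\nu)\rceil$, and define the \emph{pool} of $u$ as $Q_u=\{p\in P_u:\load_u(p)\le\ell\}$. By Claim~\ref{clm:load}, $|Q_u|\ge(1-\nu/2)|u|$.

Form a bipartite graph by joining each hub $(u,j)$ to each point of $Q_u$ with an edge of value $f_j/|Q_u|$. By \eqref{eq:demand}, this value is at most $1$. Round the values with Theorem~\ref{thm:rounding}, and let $R_{u,j}$ be the set of points whose edge to $(u,j)$ is rounded to $1$. Call the hub \emph{weak} if $|R_{u,j}\setminus F|<\nu f_j/4$.

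\begin{clm}\label{clm:hubs}
In every outcome, $|R_{u,j}|=f_j$ for every hub, and each point belongs to at most $2\ell$ hubs. For every fixed $F$ and every hub $(u,j)$ with $\phi(u)\le1-\nu$,
\[
   \Pr\{(u,j)\text{ is weak}\}\le484\,\phi(u)^2e^{-\nu f_j/16}.
\]
\end{clm}

\begin{proof}
The values at the hub $(u,j)$ sum to $f_j$. For a point $p$, let $w$ be the highest node with $p\in Q_w$. The values at $p$ sum to $\sum_{u:\,p\in Q_u}\dem(u)/|Q_u|\le2\load_w(p)\le2\ell$. The first statement now follows from Theorem~\ref{thm:rounding}.

For the second, write $x=f_j/|Q_u|$ and $\phi=\phi(u)$, and let $X_p$ indicate that $p\in R_{u,j}$. There are two cases.
\begin{enumerate}
\item $\phi>1/22$. The set $S=Q_u\setminus F$ has at least $\nu|u|/2$ points, so $x|S|\ge\nu f_j/2$. Let $X=\sum_{p\in S}X_p$. Expanding the product below and applying Theorem~\ref{thm:rounding} with $b=0$ to each term gives
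\[
   \E\,2^{-X}=\E\prod_{p\in S}\frac{1+(1-X_p)}{2}\le(1-x/2)^{|S|}\le e^{-\nu f_j/4}.
\]
By Markov's inequality, $\Pr\{X<\nu f_j/4\}\le(2/e)^{\nu f_j/4}\le e^{-\nu f_j/16}$. This suffices because $484\phi^2>1$.

\item $\phi\le1/22$. A weak hub contains at least $k=f_j/2\ge2$ faulty points. We have $x\le2f_j/|u|$, so Theorem~\ref{thm:rounding} with $b=1$ bounds the probability of this by
\[
   \binom{\phi|u|}{k}x^k\le(4e\phi)^k\le(11\phi)^2\,2^{2-k}=484\,\phi^2\,2^{-f_j/2}
   \le484\,\phi^2e^{-\nu f_j/16}.\qedhere
\]
\end{enumerate}
\end{proof}

\subsection{Exploding Along a Route}

The graph $G_T$ consists of
\begin{enumerate}
\item a clique on the leaves of each cell;
\item all edges from a leaf to $R_{u,0}$, for each hub $(u,0)$ to which the leaf is attached; and
\item the expander of Lemma~\ref{lem:expander}, with $\eta=\nu/8$, between the point sets of each pair of linked hubs.
\end{enumerate}

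\begin{clm}\label{clm:degree}
The maximum degree of $G_T$ is $O(\delta\log\delta\cdot\nu^{-1}\log^2(1/\nu))$.
\end{clm}

\begin{proof}
As a leaf of its cell, a point has at most $32f+2f$ edges. It also belongs to at most $2\ell$ hubs. Each of these gives it at most $32f\Lambda$ edges to attached leaves and $O(\Lambda\nu^{-1}\log(1/\nu))$ expander edges. The total is $O(\ell\Lambda f)$.
\end{proof}

Given $F$, we define $F_T^+$ by two rules.
\begin{enumerate}
\item Abandon $D_{1-\nu}$, which includes $F$.
\newline[These subtrees have too few survivors for sampling to find them.]
\item For each weak hub $(u,j)$ with $\phi(u)\le1-\nu$, abandon every leaf attached to a hub within $8j+7$ links of $(u,j)$.
\newline[By (PR2), any route through $(u,j)$ has one of these leaves at one of its ends.]
\end{enumerate}

\begin{clm}\label{clm:loss}
If $C$ is large enough, then $\E|F_T^+\setminus F|\le3\nu|F|$.
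\end{clm}

\begin{proof}
By Lemma~\ref{lem:dense}, the first rule abandons at most $2\nu|F|$ survivors.

At most $\Lambda^{8j+8}$ hubs lie within $8j+7$ links of a given hub. So a weak hub of rank $j$ causes at most $32f\Lambda^{8j+9}\le32f\Lambda^{9\cdot2^j}$ points to be abandoned. By Claim~\ref{clm:hubs} and Lemma~\ref{lem:dense}, the expected loss from the second rule is at most
\[
   \sum_{j\ge0}32f\Lambda^{9\cdot2^j}\cdot484\,e^{-\nu f_j/16}\sum_u\phi(u)^2
   \le62000\,f|F|\sum_{j\ge0}\bigl(\Lambda^9e^{-\nu f/16}\bigr)^{2^j}.
\]
Put $y=\Lambda/\nu\ge18$. Then $f\le4Cy^2$ and $\Lambda^9e^{-\nu f/16}\le y^{9-C/8}$. For a large absolute constant $C$, the right-hand side is at most $|F|/y\le\nu|F|$.
\end{proof}

\begin{clm}\label{clm:explode}
For any distinct $p,q\in P\setminus F_T^+$, the graph $G_T-F$ contains a walk from $p$ to $q$ that is guided by $T$ and has $O(\log n)$ steps.
\end{clm}

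\begin{proof}
If $p$ and $q$ share a cell, use the edge $pq$. Otherwise let $u$ and $v$ be the first and last nodes of $V_0$ on the path from $p$ to $q$. Then $p$ is attached to $(u,0)$ and $q$ is attached to $(v,0)$. Let $R_0,\ldots,R_m$ be the point sets of the hubs given by Claim~\ref{clm:route}.

The node of each of these hubs is an ancestor of $p$ or of $q$, so by the first rule its density is at most $1-\nu$. By (PR2) and the second rule, none of the hubs is weak. Hence $|R_i\setminus F|\ge2\eta|R_i|$ for all $i$.

Let $X_0=R_0\setminus F$. Let $X_{i+1}$ be the set of survivors in $R_{i+1}$ that the expander between $R_i$ and $R_{i+1}$ joins to $X_i$. If $|X_i|\ge\eta|R_i|$, then fewer than $\eta|R_{i+1}|$ points of $R_{i+1}$ have no neighbour in $X_i$, and so $|X_{i+1}|\ge\eta|R_{i+1}|$. By induction, $X_m$ is nonempty.

Tracing back from $X_m$ gives a walk $x_0,\ldots,x_m$ with $x_i\in R_i\setminus F$. The edges $px_0$ and $x_mq$ are present, and by (PR1) the whole walk is guided by $T$.
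\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Lemma~\ref{lem:guided} provides $\tau=\epsilon^{-O(d)}$ hierarchies with $\delta=\epsilon^{-O(d)}$. For each of them, build $G_T$ with $\nu/(3\tau)$ in place of $\nu$. Let $G$ be the union of these graphs and $F^+$ the union of the sets $F_T^+$.

Claim~\ref{clm:degree} gives the degree bound, and Claim~\ref{clm:loss} gives $\E|F^+\setminus F|\le\nu|F|$. For distinct $p,q\notin F^+$, apply Claim~\ref{clm:explode} in the hierarchy that Lemma~\ref{lem:guided} provides for this pair. The resulting walk has $O(\log n)$ steps and length at most $(1+\epsilon)\dist(p,q)$.
\end{proof}

\section{Minimizing the Number of Edges}\label{sec:size}

If the degree is unrestricted, then different nodes can share their hubs, and complete bipartite graphs can replace the expanders. This removes the logarithms in $\nu$. It also allows nodes with arbitrarily many children, which minor-free metrics require.

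\subsection{Sharing the Hubs}

\begin{lem}\label{lem:share}
Let $T$ be a hierarchy in which at most one child of each node is \emph{marked}. There is a random graph $G$ with $O(n/\nu)$ edges such that, for each fixed $F$, some random set $F^+\supseteq F$ with $\E|F^+\setminus F|\le\nu|F|$ has the following property.

Call a node $u$ \emph{active} if $P_u\not\subseteq F^+$. One can choose a point $z(u)\in P_u\setminus F$ for every active node $u$ so that $z(u)$ and $z(v)$ are equal or adjacent whenever $u$ and $v$ are active and are either parent and child, or siblings one of which is marked.
\end{lem}

We first describe the graph. Let $\kappa=\lceil1/\nu\rceil$. A node $u$ has \emph{class} $0$ if $|u|<2\kappa$, and class $j\ge1$ if $2^j\kappa\le|u|<2^{j+1}\kappa$. Put $k_j=\lceil2^{1+j/4}\kappa\rceil$, and write $k(u)=k_j$ when $u$ has class $j$.

Order $P$ uniformly at random. Let $\first(u,k)$ be the set of the first $k$ points of $P_u$, or all of $P_u$ if $|u|\le k$. Let $R_u=\first(u,k(u))$. For a node of class $0$ we have $R_u=P_u$.

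At each node $u$ of positive class, call one largest child \emph{heavy} and the other children \emph{light}. The \emph{targets} of a light child $v$ are its parent, its heavy sibling, and its marked sibling if it has one. A light node has at most half as many leaves as its parent, and so has a smaller class. Consequently, light nodes of the same class have disjoint leaf sets. The graph contains
\begin{enumerate}
\item[(E1)] a clique on $P_u$ for each node $u$ of class $0$;
\item[(E2)] all edges between $R_v$ and $R_u\setminus P_v$, for each heavy child $v$ of a node $u$;
\item[(E3)] all edges between $R_v$ and $\first(w,k(v))$, for each light node $v$ and each target $w$ of $v$.
\end{enumerate}

\begin{clm}\label{clm:edges}
The expected number of edges is $O(\kappa n)$.
\end{clm}

\begin{proof}
Rule (E1) contributes at most $\kappa n$ edges. In (E3), the light nodes of class $0$ contribute at most $3k_0n$. There are at most $n/(2^j\kappa)$ light nodes of class $j\ge1$, and each contributes at most $3k_j^2$.

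In (E2), a node $u$ of class $j$ with heavy child $v$ contributes at most $k_j^2(|u|-|v|)/|u|$ edges in expectation. Each point lies in a light child of at most one node of class $j$, so the numbers $|u|-|v|$ sum to at most $n$ over the class.

Class $j\ge1$ thus contributes $O(nk_j^2/(2^j\kappa))=O(2^{-j/2}\kappa n)$ edges in all, and these bounds sum to $O(\kappa n)$.
\end{proof}

Let $Y_{w,j}$ be the union of the sets $P_v$ over the light nodes $v$ of class $j$ that have $w$ as a target. The set $F^+$ consists of $F$ and the points abandoned by the following rules.
\begin{enumerate}
\item[(A1)] If $R_u\subseteq F$, abandon $P_u$.
\item[(A2)] If $\first(w,k_j)\subseteq F$, abandon whichever of $P_w$ and $Y_{w,j}$ has fewer survivors, breaking ties arbitrarily.
\end{enumerate}

\begin{clm}\label{clm:shareloss}
$\E|F^+\setminus F|=O(|F|/\kappa)$.
\end{clm}

\begin{proof}
Fix a class $j$ and write $k=k_j$. Since $\sum_j1/(k_j-1)=O(1/\kappa)$, it is enough to show that this class loses at most $5|F|/(k-1)$ survivors in expectation.

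Rule (A1) loses no survivors in class $0$. For $j\ge1$, a node of class $j$ has at most one child of class $j$. The class therefore splits into downward paths whose top nodes have disjoint leaf sets. Take one such path, with top node $w$, and let $m=|F\cap P_w|$. Independently of the random order, list the survivors of $P_w$ as $x_1,x_2,\ldots$ so that those below any node of the path form a prefix.

If (A1) abandons $x_a$ at a node of this path, then $k$ faulty points of $P_w$ precede all of $x_1,\ldots,x_a$. This has probability at most $(m/(m+a))^k$. The expected loss on the path is thus at most
\[
   \sum_{a\ge1}\Bigl(\frac{m}{m+a}\Bigr)^k\le\frac{m}{k-1},
\]
and the total over all paths is at most $|F|/(k-1)$.

For (A2), let $g(w)=\min\{|P_w\setminus F|,|Y_{w,j}\setminus F|\}$. If $g(w)>0$, then $\first(w,k)\subseteq F$ with probability at most $\phi(w)^k$. For $0<\lambda<1$, we bound the sum of $g(w)$ over the nodes with $\phi(w)>\lambda$.

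The highest such nodes contribute at most $|D_\lambda\setminus F|$, because their leaf sets are disjoint. For any other such node $w$, the set $Y_{w,j}$ lies below the parent of $w$, and hence in $D_\lambda$. Each point is in at most three of the sets $Y_{w,j}$, so these nodes contribute at most $3|D_\lambda\setminus F|$. By Lemma~\ref{lem:dense},
\[
   \sum_wg(w)\phi(w)^k
   =\int_0^1k\lambda^{k-1}\sum_{w:\,\phi(w)>\lambda}g(w)\,d\lambda
   \le4k|F|\int_0^1\lambda^{k-2}(1-\lambda)\,d\lambda=\frac{4|F|}{k-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:share}]
For an active node $u$, let $z(u)$ be the first survivor of $P_u$ in the random order. By (A1), $z(u)\in R_u$. Consider two active nodes related as in the statement.
\begin{enumerate}
\item If they are a node of class $0$ and its child, or two children of such a node, then (E1) applies.
\item If they are a node $u$ and its heavy child $v$, then either $z(u)=z(v)$ or $z(u)\in R_u\setminus P_v$. In the latter case (E2) applies.
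\item Otherwise one is a light node $v$ and the other is a target $w$ of $v$. Both are active, so (A2) implies $\first(w,k(v))\not\subseteq F$. This set therefore contains $z(w)$, and (E3) applies.
\end{enumerate}

It remains to make the size bound hold in every outcome. Condition on the number of edges being at most twice its expectation. This event does not depend on $F$ and has probability at least $1/2$, so the expected loss at most doubles. Dividing $\nu$ by a constant finishes the proof.
\end{proof}

\subsection{Navigating a Tree Metric}

In a tree metric, we route two points through a third that is roughly as close to their lowest common ancestor as the nearer of the two. Filtser and Le \cite{fl} use the same principle, with a centroid in place of the common ancestor, to obtain stretch $2$. We build it into a constant number of hierarchies by cutting the tree into layers, in the spirit of the non-Steiner tree covers of \cite{bhore}.

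\begin{lem}\label{lem:tree}
Every set $P$ of $n$ vertices of an edge-weighted tree $M$, with the metric $\dist_M$, has an oblivious $\nu$-reliable $(2+\epsilon)$-spanner with $O(\epsilon^{-4}\log^2(1/\epsilon)\,n/\nu)$ edges.
\end{lem}

\begin{proof}
Regard the edges of $M$ as segments. Root $M$, and attach above the root an infinite ray whose points have negative depth. Let $m$ be the least power of two with $m\ge44/\epsilon$, and put $\gamma=1/m$ and $r=\log_2(8m)$. We build one hierarchy for each triple of integers $(\sigma,a,b)$ with $0\le\sigma<r$, $0\le a<3m$ and $0\le b\le3m$.

The \emph{scales} of this hierarchy are the numbers $\Delta=2^i$ with $i\equiv\sigma\pmod r$, starting below the minimum distance in $P$. Each scale $\Delta$ has a partition of $P$ into \emph{clusters} of diameter at most $8\Delta$. At the first scale the clusters are singletons. At a later scale $\Delta$, call the clusters of the preceding scale \emph{parts}. Each part has diameter at most $\gamma\Delta$, and we choose a representative point in it.

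The \emph{cut points} of scale $\Delta$ are the points of $M$ whose depth is in $a\gamma\Delta+3\Delta\mathbb{Z}$. Assign each part to the nearest cut point at or above its representative. The parts assigned to one cut point $c'$ form a cluster, whose diameter is at most $2(3\Delta+\gamma\Delta)\le8\Delta$. The parts among them whose representatives are within $b\gamma\Delta$ of $c'$ form the \emph{core} of that cluster.

At all large scales, $P$ is a single cluster. The distinct nonempty clusters and cores therefore form a hierarchy under inclusion. If a core is a nonempty proper subset of its cluster, we mark it as a child of that cluster. This can happen only at the first scale at which that set is a cluster, so each node has at most one marked child.

There are $\tau=O(m^2\log m)$ hierarchies. Apply Lemma~\ref{lem:share} to each with $\nu/\tau$ in place of $\nu$, and take the union of the graphs and of the sets $F^+$. This gives the required size and expected loss.

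Now let $p,q\notin F^+$ be distinct, and let $c$ be their lowest common ancestor in $M$. Write $\alpha=\dist_M(p,c)$ and $\beta=\dist_M(q,c)$, and assume $\alpha\le\beta$. We make the following choices.
\begin{enumerate}
\item Let $\Delta$ be the power of two with $\Delta/2<\alpha+\beta\le\Delta$, and choose $\sigma$ so that $\Delta$ is a scale.
\item Let $c'$ be the point above $c$ whose depth is a multiple of $\gamma\Delta$ and for which $\gamma\Delta\le\dist_M(c,c')<2\gamma\Delta$. Choose $a$ so that $c'$ is a cut point of scale $\Delta$.
\item Let $b=\lceil\alpha/(\gamma\Delta)\rceil+3$.
\end{enumerate}
Let $A$ and $B$ be the parts containing $p$ and $q$ at scale $\Delta$. Their representatives are within $\gamma\Delta$ of $p$ and $q$. Hence they lie at or below $c'$, at distances at most $\alpha+3\gamma\Delta$ and $\beta+3\gamma\Delta$ from it. Both distances are less than $3\Delta$, so both parts are assigned to $c'$.

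By the choice of $b$, the core $K$ at $c'$ contains $A$, and every point of $K$ is within $\alpha+5\gamma\Delta$ of $c'$. Each of $A$ and $B$ is equal to $K$, a child of $K$, or a sibling of $K$, and in the last case $K$ is marked. Every node containing $p$ or $q$ is active. So Lemma~\ref{lem:share} gives a walk in $G-F$ of the form
\[
   p,\ \ldots,\ z(A),\ z(K),\ z(B),\ \ldots,\ q ,
\]
where the dots stand for the points $z(u)$ at the intermediate ancestors $u$ of $p$ and of $q$.

Each scale below $\Delta$ contributes at most two of these ancestors on each side. By summing their diameters, the first and last portions each have length at most $2\gamma\Delta(1+\frac1{16}+\frac1{16^2}+\cdots)\le3\gamma\Delta$. Measuring through $c'$ gives
\[
   \dist_M(z(A),z(K))\le2\alpha+8\gamma\Delta,\qquad
   \dist_M(z(K),z(B))\le\alpha+\beta+8\gamma\Delta .
\]
The total length is at most $3\alpha+\beta+22\gamma\Delta\le(2+44\gamma)(\alpha+\beta)\le(2+\epsilon)\dist_M(p,q)$.
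\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
For (a), take the $\tau=\epsilon^{-O(d)}$ hierarchies of Lemma~\ref{lem:guided}, with no marks. Apply Lemma~\ref{lem:share} to each with $\nu/\tau$ in place of $\nu$, and take unions. The graph has $O(\tau^2n/\nu)$ edges. For $p,q\notin F^+$, in each hierarchy all nodes on the path from $p$ to $q$ are active, and their points $z(u)$ form a guided walk in $G-F$. Lemma~\ref{lem:guided} bounds the length of one of these walks.

For (b), apply Theorem~\ref{thm:treecover} with $\epsilon/4$ to obtain $\tau=O_{h,\epsilon}(1)$ trees. Apply Lemma~\ref{lem:tree} to $P$ in each tree, with $\epsilon/4$ and $\nu/\tau$, and take unions. No edge is longer in the graph metric than in a tree, so the stretch is at most $(2+\epsilon/4)(1+\epsilon/4)\le2+\epsilon$.

For (c), suppose that $G$ always has at most $m$ edges. Let $s=\lceil3\nu n\rceil$, so that $s\le4\nu n\le n$. Independently of $G$, choose a uniformly random set of $s$ survivors, and let $F$ be its complement. The expected number of edges of $G-F$ is at most $m(s/n)^2\le16\nu^2m$.

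On the other hand, $P\setminus F^+$ lies in one component of $G-F$. So $G-F$ has at least $s-|F^+\setminus F|-1$ edges, and the expectation of this quantity is at least $3\nu n-\nu n-1\ge\nu n$. Hence $m\ge n/(16\nu)$.
\end{proof}

\section{Discussion}

For fixed $d$ and $\epsilon$, the optimal size of an oblivious reliable spanner is $\Theta(n/\nu)$, but a factor of $\log^2(1/\nu)$ separates our bounds on the maximum degree. One logarithm comes from the overlap between hubs, and the other from the expanders and the size of the smallest hubs. Is maximum degree $O(1/\nu)$ achievable? No such bound is possible for minor-free metrics, because a constant-stretch spanner of the leaves of a star has a vertex of degree $n^{\Omega(1)}$ even without failures.

Our guarantees concern the expected loss. As in \cite{bho2}, repetition turns them into guarantees that hold with high probability. Take the union of $\lceil\log_2(1/\rho)\rceil$ independent copies built with parameter $\nu/2$. By Markov's inequality, with probability at least $1-\rho$ some copy abandons at most $\nu|F|$ survivors.

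We have not controlled the total edge length. Filtser, Gitlitz and Neiman \cite{fgn} show that, for constant parameters, an oblivious reliable spanner of a doubling space may have to weigh $\Omega(\log n)$ times as much as a minimum spanning tree, and they nearly match this bound. Our large hubs add many long edges. Can bounded degree be combined with weight $O(\log n)$ times that of a minimum spanning tree?

\end{document}
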